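\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Pres}[2]{\big\langle#1\;\big\vert\;#2\big\rangle}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The weight of free products of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

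\begin{abstract}
The weight of a group is the least number of elements that generate it as a
normal subgroup. A conjecture of Gordon predicts that the free product of a
free group of rank~$k$ and $s$ non-trivial finite cyclic groups of pairwise
coprime orders has weight $k+\lceil s/2\rceil$. We prove this for $s\le4$ and
every~$k$; the case $k=0$ follows from Howie's solution of the Scott--Wiegold
problem. We deduce that a group with $g$ generators and $g+1$ relators, three
of which are proper powers, is never trivial, and that certain simply
connected $4$-manifolds cannot be built without $1$-handles. The proof
produces representations in $\SO(3)$. We do not settle the conjecture for
$s\ge5$, and we show that such representations cannot do so.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\noindent The \emph{weight} $\wt(G)$ of a group $G$, also called its killing
number or normal rank, is the least number of relations that one must add to
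$G$ in order to obtain the trivial group. It is a natural invariant in
low-dimensional topology, where it bounds from below the number of components
in a surgery description of a $3$-manifold. It is also hard to compute. The
number of generators of the abelianization is a lower bound, but to improve on
this one has to show that a perfect group is non-trivial while knowing almost
nothing about some of its relators.

The difficulty is already present for free products of cyclic groups. Unlike
the number of generators, the weight is not additive under free products: if
$a$ and $b$ have coprime finite orders, then the relation $ab=1$ kills them
both. J.~Lennox and J.~Wiegold~\cite{LW} studied the weights of free and direct
products, and C.~Gordon~\cite{Gordon} conjectured that a free product of $n$
non-trivial groups has weight at least $n/2$. For finite cyclic factors of
coprime orders, Gordon's conjecture is equivalent to the following statement
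(see Lemma~\ref{lem:stable}), in which $F_k$ denotes the free group of
rank~$k$.

\begin{conjecture}\label{conj:main}
If $C_1,\ldots,C_s$ are non-trivial finite cyclic groups of pairwise coprime
orders, then
\[
\wt(C_1*\cdots*C_s*F_k)=k+\lceil s/2\rceil.
\]
\end{conjecture}

The abelianization of this group is generated by $k+1$ elements, so homology
gives the conjecture only for $s\le2$. The case $s=3$, $k=0$ is the
Scott--Wiegold problem, which J.~Howie~\cite{Howie} solved by considering the
degrees of maps between $2$-spheres that are equivariant for a circle action.
Earlier, S.~Boyer~\cite{Boyer} and G.~Baumslag, J.~Morgan and
P.~Shalen~\cite{BMS} had used representations to show that a proper power
cannot kill a free product of two non-trivial cyclic groups. Much more
recently, L.~Chen and Y.~Lodha~\cite{ChenLodha} proved that a free product of
two non-trivial left-orderable groups has weight greater than~$1$.

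Each of these theorems concerns a single relation. For systems of relations,
the classical tool is the theorem of M.~Gerstenhaber and O.~Rothaus~\cite{GR},
which solves $k$ equations in $k$ unknowns in a compact connected Lie group
provided that the matrix of exponent sums is non-singular. Our purpose here is
to bring their argument and Howie's together. Given $k+1$ relations, we spend
$k$ of them on the generators of $F_k$, and run a version of Howie's argument
on the resulting set of solutions. This set need not be a manifold, let alone
a product of spheres, so we shall replace the calculation of degrees by
localization in equivariant cohomology.

Our main result is the following.

\begin{letterthm}[Theorem~\ref{th:main}]\label{lth:main}
Let $A_1$, $A_2$ and $A_3$ be groups, each with a non-trivial finite cyclic
quotient, and let $k\ge0$. Every group obtained from $A_1*A_2*A_3*F_k$ by
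adding $k+1$ relations has a non-trivial homomorphism to $\SO(3)$.
\end{letterthm}

\begin{lettercor}[Corollary~\ref{cor:weight}]\label{lth:weight}
Conjecture~\ref{conj:main} holds for $s\le4$ and all~$k$.
\end{lettercor}

For example, $\Z/2*\Z/3*\Z/5*\Z$ has weight~$3$, whereas its abelianization
and Howie's theorem each give a lower bound of~$2$.

Conjecture~\ref{conj:main} remains open for $s\ge5$. Our second theorem shows
that this is not for want of a sharper topological argument in $\SO(3)$: the
representations that one would need do not exist.

\begin{letterthm}[Theorem~\ref{th:limit}]\label{lth:limit}
Let $p_1,\ldots,p_s$ be distinct odd primes and let $k\ge0$. One can add $k+2$
relations to $\Z/p_1*\cdots*\Z/p_s*F_k$ in such a way that every homomorphism
from the resulting group to $\SO(3)$ is trivial.
\end{letterthm}

The free factor in Theorem~\ref{lth:main} is useful because it allows one to
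introduce new generators. In particular, the elements of finite order need no
longer be part of a basis.

\begin{lettercor}[Corollary~\ref{cor:powers}]\label{lth:powers}
If a group has a presentation with $g$ generators and $g+1$ relators, three of
which are proper powers, then it has a non-trivial finite quotient.
\end{lettercor}

Thus $\Pres{a,b}{u^p,v^q,w^r}$ is non-trivial for all words $u,v,w$ and all
$p,q,r\ge2$. When $u=a$ and $v=b$ these are the generalized triangle groups
of~\cite{BMS,Boyer}.

In topology, the new generators correspond to extra handles.

\begin{lettercor}[Corollary~\ref{cor:handles}]\label{lth:handles}
Let $M$ be a compact, simply connected, smooth $4$-manifold with $\chi(M)=2$
whose boundary is a connected sum of three $3$-manifolds, each with non-zero
first homology. Then every handle decomposition of $M$ has a $1$-handle.
\end{lettercor}

The paper is arranged as follows. In \S~\ref{sec:weight} we make some
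elementary observations about weight and put the relations into a normal form.
In \S~\ref{sec:circle} we recall the localization theorem and introduce the
two cohomology classes to which it will be applied. We prove
Theorem~\ref{lth:main} in \S~\ref{sec:construct} and Theorem~\ref{lth:limit}
in \S~\ref{sec:limit}. The applications to presentations and to manifolds
occupy \S~\ref{sec:apps}.

\section{Weight and exponent sums}\label{sec:weight}
\subsection{The role of the free factor}
We first explain the relationship between Conjecture~\ref{conj:main} and the
bound proposed by Gordon.

\begin{lemma}\label{lem:stable}
In the situation of Conjecture~\ref{conj:main}, the weight is at most
$k+\lceil s/2\rceil$. If the conjecture holds for $k=0$ and all~$s$, then it
holds in general.
\end{lemma}
\begin{proof}
Let $c_l$ generate $C_l$ and let $x_1,\ldots,x_k$ be a basis of $F_k$. The
group is normally generated by the $x_j$ and the elements
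$c_1c_2,c_3c_4,\ldots$, together with $c_s$ if $s$ is odd.

Now let $G$ be the free product of the $C_l$ and $2k$ further cyclic groups
$\langle a_j\rangle$ and $\langle b_j\rangle$, whose orders are distinct primes
dividing none of the $\abs{C_l}$. Map $C_1*\cdots*C_s*F_k$ to $G$ by
$c_l\mapsto c_l$ and $x_j\mapsto a_jb_j$. The image normally generates $G$, so
$\wt(C_1*\cdots*C_s*F_k)\ge\wt(G)$. If the conjecture holds for $G$, then
$\wt(G)=k+\lceil s/2\rceil$.
\end{proof}

\subsection{A normal form}
Consider a group
\begin{equation}\label{eq:pres}
\Gamma=\Pres{c_1,c_2,c_3,x_1,\ldots,x_k}
{c_1^{p_1},c_2^{p_2},c_3^{p_3},r_1,\ldots,r_{k+1}},
\end{equation}
where $p_1$, $p_2$ and $p_3$ are prime.

\begin{lemma}\label{lem:normal}
If $\Gamma$ is perfect, then the primes $p_l$ are distinct, and $\Gamma$ has a
presentation of the form~\eqref{eq:pres} in which
\begin{enumerate}
\item for $j\le k$, the word $r_j$ has exponent sum $1$ in $x_j$ and $0$ in
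each of the other letters $x_{j'}$;
\item the word $r_{k+1}$ has exponent sum $0$ in each $x_j$ and $1$ in
each~$c_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=\Z/p_1\oplus\Z/p_2\oplus\Z/p_3$. The images of $r_1,\ldots,r_{k+1}$
generate $D\oplus\Z^k$. This group therefore has no quotient $(\Z/p)^{k+2}$,
and so the $p_l$ are distinct.

Nielsen transformations of the tuple $(r_1,\ldots,r_{k+1})$ preserve its normal
closure, and effect arbitrary integral row operations on the matrix of exponent
sums. Since the $r_j$ generate $\Z^k$, we can arrange that $r_1,\ldots,r_k$ map
to the standard basis of $\Z^k$ and that $r_{k+1}$ maps to zero. Then $D$ maps
isomorphically to the quotient of $D\oplus\Z^k$ by $r_1,\ldots,r_k$, so the
image of $r_{k+1}$ generates~$D$. In other words, the exponent sum $n_l$ of
$c_l$ in $r_{k+1}$ is prime to~$p_l$.

Take $c_l^{n_l}$ as a new generator of $\Z/p_l$, and rewrite the relators
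accordingly. The exponent sum of this generator in $r_{k+1}$ is congruent to
$1$ modulo~$p_l$. We make it equal to $1$ by multiplying $r_{k+1}$ by a power
of the relator~$c_l^{p_l}$.
\end{proof}

\section{Circle actions}\label{sec:circle}
\noindent Let $S^3$ be the group of unit quaternions, so that
$\SO(3)=S^3/\{\pm1\}$, and let $T\subset S^3$ be the circle of unit complex
numbers. We write $H^*_T$ for Borel equivariant cohomology with rational
coefficients.

The circle acts on the quaternions $\C\oplus\C\mathbf{j}$ by conjugation:
\[
t(z+z'\mathbf{j})t^{-1}=z+t^2z'\mathbf{j}.
\]
The fixed set in $S^3$ is $T$, and its normal bundle is the product
$T\times\C\mathbf{j}$. Let $u\in H_T^2(\mathrm{point})$ be the Euler class of
the representation $\C\mathbf{j}$; then $H_T^*(\mathrm{point})=\Q[u]$.

\subsection{The localization theorem}
We need the following case of the integration formula of M.~Atiyah and R.~Bott
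and of N.~Berline and M.~Vergne.

\begin{theorem}[\cite{AB,BV}]\label{th:loc}
Let $T$ act smoothly on a closed oriented manifold~$X$. Orient each component
$F$ of the fixed set and its normal bundle $N_F$ compatibly with~$X$, and let
$e(N_F)$ be the equivariant Euler class. If $\gamma\in H_T^m(X)$ and
$m<\dim X$, then
\[
\sum_F\int_F\frac{\gamma|_F}{e(N_F)}=0\qquad\text{in }\Q[u,u^{-1}].
\]
\end{theorem}

\subsection{Two cohomology classes}\label{sec:classes}
Let $S^2$ be the sphere of pure unit quaternions. Its fixed points are
$\pm i$. The tangent plane at each of them is $\C\mathbf{j}$, and an
orientation of $S^2$ induces opposite orientations on this plane at the two
points. We orient $S^2$ so that the equivariant Euler class of its tangent
bundle restricts to $\eps u$ at $\eps i$, for $\eps=\pm1$.

Normalizing the imaginary part defines an equivariant map
$\nu:S^3-\{\pm1\}\to S^2$. Let
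\[
\alpha\in H_T^2(S^3-\{\pm1\})
\]
be the pull-back of this Euler class by~$\nu$. At a fixed point $e^{i\phi}$,
the class $\alpha$ restricts to $u$ if $\sin\phi>0$ and to $-u$ if
$\sin\phi<0$.

For $0<\theta<\pi$, let $S(\theta)$ be the conjugacy class of $e^{i\theta}$ in
$S^3$. The map $\nu$ identifies $S(\theta)$ with $S^2$, and we orient
$S(\theta)$ accordingly. Thus its tangent plane at $e^{i\eps\theta}$ has Euler
class~$\eps u$.

Now let $Y=(S^3)^k$, with the diagonal action. The fixed set is the torus
$T^k$, with normal bundle $T^k\times(\C\mathbf{j})^k$. Choose an orientation of
$T^k$, give $Y$ the compatible orientation, and let $\mu\in H^k(T^k)$ be the
class with integral~$1$.

\begin{lemma}\label{lem:thom}
There is a class $\eta\in H_T^{3k}(Y,Y-\{1\})$ whose image
$\bar\eta\in H_T^{3k}(Y)$ restricts to $u^k\mu$ on~$T^k$.
\end{lemma}
\begin{proof}
An invariant neighbourhood of $1$ in $Y$ is equivariantly diffeomorphic to the
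representation $\R^k\oplus(\C\mathbf{j})^k$, with $T^k$ corresponding to the
first summand. Let $\eta$ correspond under excision to the Thom class of this
representation, which is the product of the Thom classes of the two summands.
On restriction to $T^k$, the first factor gives $\mu$ and the second gives the
Euler class~$u^k$.
\end{proof}

\section{Constructing representations}\label{sec:construct}
\subsection{An example}
Suppose that $k=0$ and that the relation to be added is $c_1c_2c_3=1$. We look
for $q_l\in S(\theta_l)$ with $q_1q_2q_3=\pm1$. The circle has eight fixed
points in $S(\theta_1)\times S(\theta_2)\times S(\theta_3)$, indexed by
$\eps\in\{\pm1\}^3$, and the value of the product at such a point is
$e^{i(\eps_1\theta_1+\eps_2\theta_2+\eps_3\theta_3)}$. Let $\sigma(\eps)$ be
the sign of its imaginary part, and take the angles to be small.

If $\theta_1>\theta_2+\theta_3$ then there is no solution, and
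$\sigma(\eps)=\eps_1$. If instead the angles satisfy the strict triangle
inequalities, then a spherical triangle with these side lengths provides a
solution, and
\[
\sigma(\eps)=\tfrac12(\eps_1+\eps_2+\eps_3-\eps_1\eps_2\eps_3).
\]
The two cases are distinguished by the coefficient of $\eps_1\eps_2\eps_3$. We
shall see that a non-zero coefficient forces a solution, whatever the relation
may be, and that it continues to do so when further unknowns and equations are
present.

\subsection{The general case}
Fix $\theta_1,\theta_2,\theta_3\in(0,\pi)$, and let $T$ act diagonally on the
oriented manifold
\[
X=S(\theta_1)\times S(\theta_2)\times S(\theta_3)\times Y,
\]
which has dimension $3k+6$. The fixed set consists of the eight tori
\[
X_\eps=\{(e^{i\eps_1\theta_1},e^{i\eps_2\theta_2},e^{i\eps_3\theta_3})\}
\times T^k,\qquad\eps\in\{\pm1\}^3,
\]
each of which we identify with the oriented torus $T^k$. The normal bundle
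$N_\eps$ of $X_\eps$ is the product of $X_\eps$ with a representation of~$T$,
and by \S~\ref{sec:classes},
\begin{equation}\label{eq:euler}
e(N_\eps)=\eps_1\eps_2\eps_3\,u^{k+3}.
\end{equation}

\begin{proposition}\label{prop:solve}
Let $f:X\to Y$ and $w:X\to S^3$ be continuous equivariant maps. Suppose that
for each $\eps$ the map $f:X_\eps\to T^k$ is a translation, and that $w$ is
constant on $X_\eps$, with a non-real value whose imaginary part has sign
$\sigma(\eps)$. If
\[
\sum_\eps\eps_1\eps_2\eps_3\,\sigma(\eps)\ne0,
\]
then there is a point $x\in X$ with $f(x)=1$ and $w(x)=\pm1$.
\end{proposition}
\begin{proof}
Suppose not. Then the closed set $Z=f^{-1}(1)$ is contained in the open set
$U=w^{-1}(S^3-\{\pm1\})$. Both sets are invariant. Form the product
\[
f^*\eta\smile w^*\alpha\in H_T^{3k+2}(U,U-Z).
\]
By excision, this group is isomorphic to $H_T^{3k+2}(X,X-Z)$. Let $\gamma$ be
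the image of the product in $H_T^{3k+2}(X)$; then
$\gamma|_U=f^*\bar\eta\smile w^*\alpha$.

Each torus $X_\eps$ lies in~$U$. A translation of $T^k$ is homotopic to the
identity, so by Lemma~\ref{lem:thom} the class $f^*\bar\eta$ restricts to
$u^k\mu$ on $X_\eps$. The class $w^*\alpha$ restricts to $\sigma(\eps)u$.
Hence
\[
\gamma|_{X_\eps}=\sigma(\eps)\,u^{k+1}\mu.
\]
Since $3k+2<\dim X$, Theorem~\ref{th:loc} and~\eqref{eq:euler} give
\[
0=\sum_\eps\int_{X_\eps}
\frac{\sigma(\eps)\,u^{k+1}\mu}{\eps_1\eps_2\eps_3\,u^{k+3}}
=u^{-2}\sum_\eps\eps_1\eps_2\eps_3\,\sigma(\eps),
\]
contrary to hypothesis.
\end{proof}

\subsection{Calculating the weight}
It remains to choose the angles, and here we follow Howie~\cite{Howie}.

\begin{theorem}\label{th:main}
Let $A_1$, $A_2$ and $A_3$ be groups, each with a non-trivial finite cyclic
quotient, and let $k\ge0$. If $\Gamma$ is the quotient of $A_1*A_2*A_3*F_k$ by
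the normal closure of $k+1$ elements, then there is a non-trivial homomorphism
$\Gamma\to\SO(3)$.
\end{theorem}
\begin{proof}
By passing to a quotient of $\Gamma$, we may assume that each $A_l$ is cyclic
of prime order~$p_l$. If $\Gamma$ is not perfect then it maps onto a
non-trivial finite cyclic group, and we are done. Otherwise, we take the
presentation provided by Lemma~\ref{lem:normal}.

Put $\theta_l=\lfloor p_l/2\rfloor\pi/p_l$. Every $q\in S(\theta_l)$ satisfies
$q^{p_l}=\pm1$ and $q\ne\pm1$, so its image in $\SO(3)$ has order~$p_l$. Regard
a point of $X$ as an assignment of unit quaternions to the letters
$c_1,c_2,c_3,x_1,\ldots,x_k$. Evaluating the relators defines maps
\[
f=(r_1,\ldots,r_k):X\to Y,\qquad w=r_{k+1}:X\to S^3,
\]
which are equivariant because conjugation is an automorphism of~$S^3$.

On $X_\eps$ all the letters take values in the abelian group~$T$, so $f$ and
$w$ are determined there by exponent sums. By Lemma~\ref{lem:normal}, the
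restriction of $f$ is a translation, and $w$ has the constant value
$e^{i(\eps_1\theta_1+\eps_2\theta_2+\eps_3\theta_3)}$.

Each $\theta_l$ lies in $[\pi/3,\pi/2]$. Since the primes are distinct, at most
one of them equals $\pi/3$, and so
\[
\pi<\theta_1+\theta_2+\theta_3\le3\pi/2.
\]
On the other hand, the sum of any two of the angles minus the third lies in
$[\pi/6,2\pi/3]$. Thus $\sigma(1,1,1)=-1$, while $\sigma(\eps)=1$ when $\eps$
has exactly one negative entry. As $\sigma(-\eps)=-\sigma(\eps)$, it follows
that $\sigma(\eps)=-\eps_1\eps_2\eps_3$ for all~$\eps$, and the sum in
Proposition~\ref{prop:solve} equals~$-8$.

There is therefore a point of $X$ at which every relator of $\Gamma$ evaluates
to $\pm1$. It defines a homomorphism $\Gamma\to\SO(3)$ under which $c_l$ has
order~$p_l$.
\end{proof}

\begin{corollary}\label{cor:weight}
Conjecture~\ref{conj:main} holds for $s\le4$ and all~$k$.
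\end{corollary}
\begin{proof}
The upper bound is in Lemma~\ref{lem:stable}. The lower bound comes from the
abelianization when $s\le2$. When $s$ is $3$ or $4$, the group maps onto
$C_1*C_2*C_3*F_k$, which has weight at least $k+2$ by Theorem~\ref{th:main}.
\end{proof}

\section{Five or more factors: limits of the method}\label{sec:limit}
\noindent To prove Conjecture~\ref{conj:main} for $s=5$ in the same way, one
would have to find a non-trivial representation in $\SO(3)$ after adding $k+2$
relations. In this section we show that there may be none, however large $s$
is.

Fix distinct odd primes $p_1,\ldots,p_s$, and let
\[
\Delta=\Pres{c_1,\ldots,c_s}{c_1^{p_1},\ldots,c_s^{p_s},c_1c_2\cdots c_s}.
\]
This group is perfect. Let $\mathcal{R}\subset\SO(3)^s$ be the space of
\emph{non-trivial} homomorphisms $\Delta\to\SO(3)$. We seek a single element of
$\Delta$ that survives under every $\rho\in\mathcal{R}$, and so we may assume
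that $\mathcal{R}$ is non-empty.

\subsection{Small rotations}
For $a\in\SO(3)$, let $\abs{a}\in[0,\pi]$ be the angle of rotation. This
function is subadditive and invariant under conjugation. If $\abs{a}<\pi$, we
write $\log a\in\R^3$ for the rotation vector of~$a$; it has length $\abs{a}$,
and $\log(bab^{-1})=b(\log a)$. Put $[a,b]=aba^{-1}b^{-1}$.

By the Baker--Campbell--Hausdorff formula, there are constants
$0<\delta_0\le1/2$ and $K\ge1$ such that whenever
$\abs{a},\abs{b}\le\delta_0$,
\begin{align}
\abs{\log(ab)-\log a-\log b}&\le K\abs{a}\abs{b},\label{eq:prod}\\
\abs{[a,b]}&\le K\abs{a}\abs{b},\label{eq:comm}\\
\abs{\log[a,b]-\log a\times\log b}&\le K(\abs{a}+\abs{b})^3.\label{eq:cross}
\end{align}
It follows from~\eqref{eq:prod} by induction that if
$\sum_m\abs{a_m}\le\delta_0$, then
\begin{equation}\label{eq:many}
\Big\lvert\log(a_1\cdots a_n)-\sum_m\log a_m\Big\rvert
\le K\Big(\sum_m\abs{a_m}\Big)^2.
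\end{equation}

Our source of small rotations is the following theorem of A.~Thom, which is
proved in~\cite{Thom} for every unitary group $\mathrm{U}(n)$.

\begin{theorem}[Thom~\cite{Thom}]\label{th:thom}
For each $\delta>0$ there is a non-trivial element $v\in F_2$ such that
$\abs{v(a,b)}\le\delta$ for all $a,b\in\SO(3)$.
\end{theorem}

\subsection{Elements that are small but non-trivial}

\begin{lemma}\label{lem:dense}
The space $\mathcal{R}$ is compact, and every $\rho\in\mathcal{R}$ has dense
image. Moreover, there are a finite set $H\subset\Delta$ and a constant
$\kappa>0$ such that
\begin{equation}\label{eq:spread}
\sum_{h\in H}\abs{\rho(h)\xi\times\omega}^2\ge\kappa\abs{\xi}^2
\end{equation}
for all $\rho\in\mathcal{R}$, all $\xi\in\R^3$ and all unit vectors
$\omega\in\R^3$.
\end{lemma}
\begin{proof}
Either $\rho(c_l)=1$ or $\abs{\rho(c_l)}\ge2\pi/p_l$, so the trivial
homomorphism is isolated and $\mathcal{R}$ is compact.

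Let $\rho\in\mathcal{R}$. The rotations $\rho(c_l)$ have coprime orders and
product~$1$, so at least three of them are non-trivial, and one has order at
least~$7$. Every proper closed subgroup of $\SO(3)$ is soluble or icosahedral.
Since the image of $\rho$ is perfect and contains an element of order at
least~$7$, it lies in no such subgroup.

By density, for each $\rho$ and each pair of unit vectors $\xi,\omega$ there is
some $h\in\Delta$ with $\rho(h)\xi\times\omega\ne0$. The last assertion now
follows from the compactness of $\mathcal{R}\times S^2\times S^2$.
\end{proof}

We fix $H$ and $\kappa$, and let $N$ be the number of elements of~$H$. Given a
finite list $L$ of elements of $\Delta$, define a function on $\mathcal{R}$ by
\[
E_L(\rho)=\sum_{g\in L}\abs{\rho(g)}^2.
\]

\begin{lemma}\label{lem:list}
For each $\delta>0$ there is a finite list $L$ such that $0<E_L\le\delta$
throughout~$\mathcal{R}$.
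\end{lemma}
\begin{proof}
Choose $0<\delta_1\le\delta_0$ with $NK^2\delta_1^2\le1/2$, and let $v$ be the
word given by Theorem~\ref{th:thom} for~$\delta_1$. As $\SO(3)$ contains a
non-abelian free group, $v(a,b)\ne1$ on a non-empty open set of pairs $(a,b)$.
By Lemma~\ref{lem:dense}, each $\rho\in\mathcal{R}$ is therefore non-trivial on
some element $v(g',g'')$ with $g',g''\in\Delta$. By compactness, finitely many
such elements suffice. We thus have a list $L$ with $E_L>0$ and with
$\abs{\rho(g)}\le\delta_1$ for all $g\in L$ and $\rho\in\mathcal{R}$.

Let $L'$ be the list of the commutators $[g,hgh^{-1}]$, for $g\in L$ and
$h\in H$. If $\rho(g)\ne1$, then by~\eqref{eq:spread} some $\rho(h)$ moves the
axis of $\rho(g)$ to a different line. Rotations through angles in $(0,\pi)$
about different axes do not commute, so $E_{L'}>0$. By~\eqref{eq:comm},
\[
\abs{\rho([g,hgh^{-1}])}\le K\delta_1\abs{\rho(g)}\le\delta_1,
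\]
and hence $E_{L'}\le NK^2\delta_1^2E_L\le E_L/2$. We can repeat this step until
the required bound is reached.
\end{proof}

The next lemma replaces a list by a single element. The point is to arrange
that all the members of the list contribute in the same direction, so that they
cannot cancel.

\begin{lemma}\label{lem:single}
For each $l$ and each $\delta>0$ there is an element $y\in\Delta$ such that,
for all $\rho\in\mathcal{R}$, we have $\abs{\rho(y)}\le\delta$, and $\rho(y)=1$
if and only if $\rho(c_l)=1$.
\end{lemma}
\begin{proof}
Take a list $L$ from Lemma~\ref{lem:list}, with $E_L$ uniformly small, and set
\[
y=\prod_{g\in L}\prod_{h\in H}\big[hgh^{-1},\,c_lhgh^{-1}c_l^{-1}\big],
\]
the factors being taken in any order. Fix $\rho$ and write $E=E_L(\rho)$.
By~\eqref{eq:comm}, the angles of the images of the factors sum to at most
$NKE$. We may therefore assume that this sum, and with it $\abs{\rho(y)}$, is
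at most $\min(\delta,\delta_0)$. Clearly $\rho(y)=1$ if $\rho(c_l)=1$.

Otherwise, since $p_l$ is odd, $\rho(c_l)$ is the rotation about some unit
vector $\omega$ through an angle $\theta\in(0,\pi)$ with
$\sin\theta\ge\sin(\pi/p_l)$. For every $\zeta\in\R^3$,
\[
\langle\zeta\times\rho(c_l)\zeta,\omega\rangle
=\abs{\zeta\times\omega}^2\sin\theta.
\]
We apply this to the vectors $\zeta=\rho(h)\log\rho(g)$ and sum over $g$
and~$h$. Using~\eqref{eq:spread} for the main term, and~\eqref{eq:cross}
and~\eqref{eq:many} for the errors, we obtain
\[
\langle\log\rho(y),\omega\rangle
\ge\kappa\sin(\pi/p_l)E-8NKE^{3/2}-K(NKE)^2.
\]
None of the constants depends on $L$ or~$\rho$, and the right-hand side is
positive for all sufficiently small $E>0$. So if $L$ is suitably chosen, then
$\rho(y)\ne1$ whenever $\rho(c_l)\ne1$.
\end{proof}

\subsection{Killing all the representations}

\begin{theorem}\label{th:limit}
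Let $p_1,\ldots,p_s$ be distinct odd primes and let $k\ge0$. There is a
quotient of $\Z/p_1*\cdots*\Z/p_s*F_k$ by the normal closure of $k+2$ elements
that has no non-trivial homomorphism to $\SO(3)$.
\end{theorem}
\begin{proof}
Killing a basis of $F_k$ and the element $c_1\cdots c_s$ leaves the
group~$\Delta$. It remains to find $y\in\Delta$ with $\rho(y)\ne1$ for all
$\rho\in\mathcal{R}$.

We choose elements $y_1,\ldots,y_s$ in turn, applying Lemma~\ref{lem:single}
to $c_1,\ldots,c_s$. Once $y_l$ has been chosen, let $m_l>0$ be a lower bound
for $\abs{\rho(y_l)}$ on the compact set
$\{\rho\in\mathcal{R}\mid\rho(c_l)\ne1\}$, and require of each later element
$y_{l'}$ that $\abs{\rho(y_{l'})}\le m_l/s$ throughout~$\mathcal{R}$. Put
$y=y_1\cdots y_s$.

Given $\rho\in\mathcal{R}$, let $l$ be least such that $\rho(c_l)\ne1$. Then
$\rho$ kills $y_1,\ldots,y_{l-1}$, and so
\[
\abs{\rho(y)}\ge\abs{\rho(y_l)}-\sum_{l'>l}\abs{\rho(y_{l'})}\ge m_l/s>0.
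\qedhere
\]
\end{proof}

We make no claim that the groups constructed here are trivial; for $s\ge5$,
Conjecture~\ref{conj:main} predicts that they are not.

\section{Applications}\label{sec:apps}
\subsection{Presentations with proper powers}

\begin{corollary}\label{cor:powers}
Let $g\ge2$ and let
\[
\Gamma=\Pres{x_1,\ldots,x_g}{v_1^{n_1},v_2^{n_2},v_3^{n_3},r_1,\ldots,r_{g-2}},
\]
where the $v_l$ and $r_j$ are arbitrary words and each $n_l\ge2$. Then $\Gamma$
has a non-trivial homomorphism to $\SO(3)$, and hence a non-trivial finite
quotient.
\end{corollary}
\begin{proof}
Let $c_l$ generate $\Z/n_l$. The group $\Gamma$ is obtained from
$\Z/n_1*\Z/n_2*\Z/n_3*F_g$ by adding the $g+1$ relations $c_l=v_l$ and
$r_j=1$, so Theorem~\ref{th:main} applies. Finitely generated linear groups are
residually finite, by Mal'cev's theorem.
\end{proof}

Neither hypothesis can be relaxed. The presentation $\Pres{x}{x^2,x^3}$ shows
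that two proper powers are not enough, and $\Pres{x,y}{x^2,x^3,y^2,y^3}$ shows
that one cannot allow $g+2$ relators. By Theorem~\ref{th:limit}, there is no
number of proper powers that guarantees a non-trivial representation in
$\SO(3)$ when there are $g+2$ relators.

\subsection{Surgery and handle decompositions}
Let $P=P_1\#P_2\#P_3$, where each $P_l$ is a closed, connected, orientable
$3$-manifold with $H_1(P_l;\Z)\ne0$. Each $\pi_1(P_l)$ then has a non-trivial
finite cyclic quotient.

\begin{corollary}\label{cor:surgery}
If the connected sum of $P$ and $k$ copies of $S^1\times S^2$ is obtained by
Dehn surgery on a link in the $3$-sphere, then the link has at least $k+2$
components.
\end{corollary}
\begin{proof}
The fundamental group is $\pi_1(P)*F_k$, and it is normally generated by one
meridian from each component. Now apply Theorem~\ref{th:main}.
\end{proof}

A.~Casson observed that the Gerstenhaber--Rothaus theorem forces certain
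contractible $4$-manifolds to have $1$-handles; see the remarks
on~\cite[Problem~4.18]{Kirby}. With Theorem~\ref{th:main} in its place, his
argument applies to manifolds of Euler characteristic~$2$.

\begin{corollary}\label{cor:handles}
Let $M$ be a compact, simply connected, smooth $4$-manifold with $\partial M=P$
and $\chi(M)=2$. Then every handle decomposition of $M$ has a $1$-handle.
\end{corollary}
\begin{proof}
Suppose that $M$ has a decomposition without $1$-handles. There is then a
single $0$-handle, and since $\partial M$ is non-empty we may cancel any
$4$-handles against $3$-handles. If $k$ $3$-handles remain, then $\chi(M)=2$
implies that there are $k+1$ $2$-handles. Turning the decomposition upside
down, we see that $\pi_1(M)$ is obtained from $\pi_1(P)*F_k$ by adding $k+1$
relations. By Theorem~\ref{th:main} it is non-trivial, which is a
contradiction.
\end{proof}

Howie's theorem alone would exclude only those decompositions that have neither
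$1$-handles nor $3$-handles.

\begin{example}
Let $a,b,c\ge2$ be pairwise coprime, and let the circle act on
$S^5\subset\C^3$ with these weights. The action is free away from the three
coordinate circles. The quotient is a weighted projective plane; it has Euler
characteristic~$3$, and three singular points whose links are lens spaces with
fundamental groups of orders $a$, $b$ and~$c$. Let $M$ be the complement of an
open regular neighbourhood of an arc through these three points. Then
$\chi(M)=2$, and $\partial M$ is the connected sum of the three lens spaces.
The complement of the coordinate circles in $S^5$ is simply connected, and
hence so is its quotient by the circle. Removing arcs from a $4$-manifold does
not change the fundamental group, so $M$ is simply connected. By
Corollary~\ref{cor:handles}, it cannot be built without $1$-handles.
\end{example}

\end{document}
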